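\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\d}{\,\mathrm{d}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Support evolution under arbitrary anisotropy]{Power growth, logarithmic growth and confinement of the support for doubly nonlinear diffusion with arbitrary anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the support of solutions to equations with measurable coefficients modelled on
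\[
\partial_t\big(|u|^{\alpha-1}u\big)-\sum_{i=1}^N\partial_i\big(|\partial_iu|^{p_i-2}\partial_iu\big)=0,
\]
for all $\alpha>0$ and all $p_i>1$. Let $\bar p$ be the harmonic mean of the $p_i$. In a direction with $p_j>\alpha+1$, the support grows at most like a power of $t$, grows at most like $(\log t)^{1-1/(N+\alpha)}$, or stays bounded, according as $p_j$ is below, at, or above $\bar p(1+\alpha/N)$. Examples show that neither exponent can be lowered in this class of equations. For the model equation with all directions slow we obtain two-sided rates; above the threshold they are those of an equation in fewer variables.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\noindent We study how fast the support spreads in the Cauchy problem
\begin{equation}\label{CP}
\partial_t\big(|u|^{\alpha-1}u\big)-\nabla\cdot A(x,t,u,\nabla u)=0\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=u_0.
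\end{equation}
Here $\alpha>0$, and $A$ is a Carath\'eodory field such that, for some $\Lambda\ge1$ and $p_1,\dots,p_N>1$,
\begin{equation}\label{structure}
A(x,t,s,\xi)\cdot\xi\ge\Lambda^{-1}E(\xi),\qquad |A_i(x,t,s,\xi)|\le\Lambda E(\xi)^{1-\frac1{p_i}},\qquad E(\xi):=\sum_{i=1}^N|\xi_i|^{p_i}.
\end{equation}
The prototype is $A^0_i(\xi)=|\xi_i|^{p_i-2}\xi_i$. We write
\[
\bar p=\Big(\frac1N\sum_i\frac1{p_i}\Big)^{-1},\quad \bar p_q=\bar p\Big(1+\frac qN\Big),\quad \lambda_q=N(\bar p_q-\alpha-1),\quad \kappa_i=p_i-\alpha-1,
\]
and $M_q=\int|u_0|^q\d x$. The number $M=M_\alpha$ is the mass. The quantity to be estimated is
\[
R_j(t)=\inf\{R\ge0:\ u(\cdot,t)=0\text{ a.e. in }\{|x_j|>R\}\}.
\]

For the prototype with $\alpha<1$ and limited anisotropy, Degtyarev and Tedeev \cite{DT} found two-sided power laws for $R_j$. For $\alpha=1$ and measurable coefficients, D\"uzg\"un, Mosconi and Vespri \cite{DMV} obtained a power law in each single slow direction. Ciani, Vespri and Vestberg \cite[Theorem 1.1]{CVV} treated the class \eqref{structure}. They assume
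\begin{equation}\label{old-range}
\alpha+1<p_i<\bar p_\alpha<N+\alpha\qquad\text{for all }i,
\end{equation}
and prove, for data supported in $[-R_0,R_0]^N$, that
\begin{equation}\label{old-law}
R_j(t)\le2R_0+\gamma M_1^{\frac{\bar p\kappa_j}{\lambda_1p_j}}t^{\beta_j(1)},\qquad\text{where}\quad\beta_j(q):=\frac{N(\bar p_q-p_j)}{\lambda_qp_j}=\frac1{p_j}\Big(1-\frac{N\kappa_j}{\lambda_q}\Big).
\end{equation}
(All our quotations from \cite{CVV} refer to the first arXiv version, where $\alpha<1$. The journal version allows $\alpha>0$.)

The condition $p_i<\bar p_\alpha$ says that the mass-preserving scaling expands in every direction. It also underlies the theory of Barenblatt solutions in \cite{CMV}, and its analogue for the anisotropic porous medium equation is assumed in \cite{FVV1} and in the recent work \cite{FVV2} on mixed fast and slow diffusion. On the other hand, Antontsev and Shmarev \cite{AS1,AS2} showed by local energy methods that a strong anisotropy can by itself localize solutions.

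\subsection*{Plan of the paper}
We remove every relation between the exponents, except that the direction under study is slow. We prove upper bounds for $R_j$, examine their optimality, and then determine the true rates for the prototype.

\subsection*{Finite speed of propagation}
Our main result concerns the integrable solutions of Definition \ref{def:sol}. They include those of \cite{CVV} and may change sign.

\begin{theo}\label{thm:main}
Let $\alpha>0$ and $p_1,\dots,p_N>1$. Let $u$ be an integrable solution of \eqref{CP}--\eqref{structure} with $u_0\in L^\alpha(\R^N)\cap L^{\alpha+1}(\R^N)$. Let $j$ be an index with $p_j>\alpha+1$ and $R_j(0)<\infty$.
\begin{enumerate}
\item[(i)] If $q\ge\alpha$, $p_j<\bar p_q$ and $M_q<\infty$, then
\[
R_j(t)\le R_j(0)+\gamma M_q^{\frac{\bar p\kappa_j}{\lambda_qp_j}}\,t^{\beta_j(q)},\qquad t>0.
\]
In particular, if $p_j<\bar p_\alpha$, this holds with $q=\alpha$.
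\item[(ii)] If $p_j=\bar p_\alpha$, then $R_j(1)<\infty$ and
\[
R_j(t)\le R_j(1)+\gamma M^{\frac1{N+\alpha}}\big(\log(1+t)\big)^{1-\frac1{N+\alpha}},\qquad t\ge1.
\]
\item[(iii)] If $p_j>\bar p_\alpha$, and $M_q<\infty$ for some $q$ with $p_j<\bar p_q$ (for instance, if $u_0$ is bounded), then $\sup_{t>0}R_j(t)<\infty$.
\end{enumerate}
The constant $\gamma$ depends only on $N,\alpha,p_1,\dots,p_N,\Lambda$ and, in \textup{(i)}, on $q$.
\end{theo}

The other directions may be slow or arbitrarily fast, and $\bar p\ge N$ is allowed. For $\alpha<1$, the choice $q=1$ in (i) gives \eqref{old-law}. The choice $q=\alpha$ gives a strictly smaller power of $t$, the one dictated by conservation of mass as in \cite{DT}.

The hardest part is (ii). At the threshold, each dyadic time interval allows the support to advance by a fixed amount, so scaling only gives $R_j(t)\lesssim\log t$. To do better we construct a nonlocal Lyapunov functional, which bounds an exponential moment of $u$ uniformly in time.

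\subsection*{Optimality of the estimates}
We call a field $A=A(x,t,\xi)$ \emph{monotone} if $(A(x,t,\xi)-A(x,t,\xi'))\cdot(\xi-\xi')\ge0$ for all $\xi,\xi'$.

\begin{theo}\label{thm:sharp}
In both statements below, $A$ is a monotone field satisfying \eqref{structure} for some $\Lambda$, and $u$ is an integrable solution with bounded, compactly supported datum $u_0\ge0$.
\begin{enumerate}
\item[(a)] Let $\alpha+1<p_j<\bar p_\alpha$, the other exponents being arbitrary. For every $\eps>0$ there are $A$ and $u$ such that, for all $t>0$,
\[
R_j(t)\ge(1+t)^{\beta_j(\alpha)-\eps},\qquad\norm{u(t)}_\infty\ge(1+t)^{-\frac N{\lambda_\alpha}-\eps}.
\]
\item[(b)] Let $N\ge2$, $p_1=\dots=p_{N-1}>\alpha+1$ and $p_N=\bar p_\alpha$. There are $A$ and $c>0$ such that, for every $M>0$, some $u$ of mass $M$ satisfies
\[
R_N(t)\ge cM^{\frac1{N+\alpha}}\big(\log(1+t)\big)^{1-\frac1{N+\alpha}},\qquad t>0.
\]
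\end{enumerate}
\end{theo}

Thus the logarithmic law is attained, together with its dependence on the mass, for every $N\ge2$ and $\alpha>0$. In (a) the constant $\Lambda$ depends on $\eps$.

\subsection*{Two-sided estimates and reduction of the dimension}
When the coefficients are constant, the confined directions drop out of the scaling.

\begin{theo}\label{thm:two}
Let $p_i>\alpha+1$ for all $i$, and let $u$ be an integrable solution with bounded, compactly supported datum $u_0\ge0$, $u_0\not\equiv0$. Assume either that $A=A(\xi)$ is monotone, as is the prototype, or that $\max_ip_i<\bar p_\alpha$. Let $a>0$ be the unique root of
\begin{equation}\label{root}
\alpha a=\sum_{i=1}^N\frac{(1-a\kappa_i)_+}{p_i}.
\end{equation}
If $a\kappa_i\ne1$ for all $i$, then for $t\ge2$, with constants independent of $t$,
\[
\norm{u(t)}_\infty\asymp t^{-a},\qquad R_i(t)\asymp t^{(1-a\kappa_i)_+/p_i}\quad(i=1,\dots,N).
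\]
If $a\kappa_i=1$ for some $i$, the same holds up to powers of $\log t$.
\end{theo}

One has $a=N/\lambda_\alpha$ if $\max_ip_i\le\bar p_\alpha$, and $a>N/\lambda_\alpha$ otherwise. For example, let $N=2$, $\alpha=1$ and $(p_1,p_2)=(3,8)$. The prototype has $R_1\asymp t^{1/4}$ and $R_2\asymp1$, whereas the best exponent for $R_1$ in the class \eqref{structure} is $13/50$. So beyond the threshold, rough and constant coefficients obey different laws. We do not determine the exact power of the logarithm for the prototype in the borderline case.

\subsection*{Structure of the paper}
Sections \ref{sec:not} and \ref{sec:set} fix the notation and the notion of solution. Section \ref{sec:energy} contains the energy estimates, and Section \ref{sec:sup} the $L^\infty$ bounds that follow from them. Theorems \ref{thm:main}, \ref{thm:two} and \ref{thm:sharp} are proved in Sections \ref{sec:supp}, \ref{sec:two} and \ref{sec:opt}, respectively.

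\section{Notation}\label{sec:not}
\begin{itemize}
\item $S_T=\R^N\times(0,T)$, $K_\rho=(-\rho,\rho)^N$, $P=\max_ip_i$ and $p'=p/(p-1)$.
\item $s^\alpha=|s|^{\alpha-1}s$, $u(t)=u(\cdot,t)$, and $\norm{\cdot}_q$ is the norm of $L^q(\R^N)$. Space integrals without a domain are over $\R^N$.
\item For $0<k<h\le\infty$,
\[
T_{k,h}(s)=\min\{(s-k)_+,h-k\},\qquad G_{k,h}(s)=\int_0^s\alpha|r|^{\alpha-1}T_{k,h}(r)\d r.
\]
\item Constants $\gamma$ depend only on the data $N,\alpha,p_i,\Lambda$, and on $q$ when it occurs. Constants $c,C$ may depend on other fixed quantities. We write $f\asymp g$ if $cg\le f\le Cg$.
\end{itemize}

\section{Setting and Preliminaries}\label{sec:set}
\begin{defin}\label{def:sol}
Let $u\in C([0,\infty);L^{\alpha+1}_\loc(\R^N))$, with $u,\partial_iu\in L^{p_i}_\loc(\R^N\times[0,\infty))$ for all $i$. We call $u$ a \emph{subsolution} if
\[
\iint A(x,t,u,\nabla u)\cdot\nabla\varphi-u^\alpha\partial_t\varphi\d x\d t\le0\qquad\text{for all }0\le\varphi\in C_c^\infty(\R^N\times(0,\infty)),
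\]
a \emph{supersolution} if the reverse inequality holds, and a \emph{solution} if both do. A solution is \emph{integrable} if $u_0=u(0)\in L^{\alpha+1}(\R^N)$ and $(|u|-k)_+\in L^{p_i}(S_T)$ for all $i$ and all $k,T>0$.
\end{defin}

In \cite{CVV} the stronger condition $u\in\bigcap_iL^{p_i}(S_T)$ is imposed, and continuity in time is derived from the equation (Theorem 4.2 there). Our upper bounds at time $t$ use only the solution on $[0,t]$, so they apply on finite strips as well.

By mollification, a subsolution satisfies
\begin{equation}\label{slice}
\int\big(u^\alpha(t_2)-u^\alpha(t_1)\big)\phi\d x+\int_{t_1}^{t_2}\!\!\int A\cdot\nabla\phi\d x\d t\le0,\qquad0\le t_1<t_2,
\end{equation}
for every compactly supported $0\le\phi\in L^{\alpha+1}(\R^N)$ with $\partial_i\phi\in L^{p_i}$. For solutions equality holds, for $\phi$ of any sign.

\subsection{Auxiliary tools}
Given $U,\tau>0$ and $(x_o,t_o)$, set
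\begin{equation}\label{scaling}
\tilde u(x,t)=U^{-1}u\big(x_o+(L_1x_1,\dots,L_Nx_N),\,t_o+\tau t\big),\qquad L_i=(\tau U^{\kappa_i})^{1/p_i}.
\end{equation}
If $u$ is a solution, then $\tilde u$ solves an equation satisfying \eqref{structure} with the same $\Lambda$. Moreover,
\begin{equation}\label{scaling-mass}
\int|\tilde u(0)|^q\d x=\tau^{-N/\bar p}\,U^{-\lambda_q/\bar p}\int|u(t_o)|^q\d x.
\end{equation}

The only embedding we use is Gagliardo's inequality \cite{Ga}: $\norm g_{N/(N-1)}\le\prod_i\norm{\partial_ig}_1^{1/N}$ for $g\in W^{1,1}(\R^N)$. If $g\ge0$, and $g\ge d>0$ on a set $B$, it gives, together with H\"older's inequality,
\begin{equation}\label{Gag}
d|B|\le|B|^{\frac1N}\prod_i\norm{\partial_ig}_1^{\frac1N}\le|B|^{\frac1N}\,|\{g>0\}|^{1-\frac1{\bar p}}\Big(\int E(\nabla g)\d x\Big)^{\frac1{\bar p}}.
\end{equation}
By the same proof, the first inequality holds on a slab $\{y<x_j<y+1\}$ once $\norm{\partial_jg}_1$ is replaced by $\norm{\partial_jg}_1+\norm g_1$, all norms being taken on the slab.

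We also recall the fast convergence lemma \cite[Chapter I]{DB}. If $b>1$ and $Y_n\ge0$, then
\begin{equation}\label{fast}
Y_{n+1}\le Cb^nY_n^{1+\frac1N}\ \text{ for all }n,\quad Y_0\le C^{-N}b^{-N^2}\qquad\Longrightarrow\qquad Y_n\le b^{-nN}Y_0.
\end{equation}

\section{Energy Classes}\label{sec:energy}
We start with a chain rule, proved by the convexity argument of Alt and Luckhaus \cite{AL}.

\begin{lem}\label{lem:chain}
Let $f$ be nondecreasing, Lipschitz and piecewise $C^1$, and put $G(s,c)=\int_c^s\alpha|r|^{\alpha-1}f(r-c)\d r$. Let $u$ be a solution, or let $u$ be a subsolution and $f\ge0$. Assume one of the following:
\begin{enumerate}
\item[(1)] $\psi=0$;
\item[(2)] $u$ and $\psi=\psi(x)$ are bounded, and $\partial_i\psi\in L^{p_i}_\loc$;
\item[(3)] $u$ is bounded, $\psi=\psi(x,t)$ is locally Lipschitz, and $f(0)=0$.
\end{enumerate}
Then for every $C^1$ function $\zeta(x,t)\ge0$ with compact support in $x$, and all $0\le t_1<t_2$,
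\[
\int\zeta G(u,\psi)\d x\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int A\cdot\nabla\big(\zeta f(u-\psi)\big)\le\int_{t_1}^{t_2}\!\!\int G(u,\psi)\partial_t\zeta+\zeta\,\partial_cG(u,\psi)\,\partial_t\psi,
\]
the last term being present only in case \textup{(3)}.
\end{lem}
\begin{proof}
Use \eqref{slice} on $(t-h,t)$ with $\phi(t)=\zeta(t)f(u(t)-\psi(t))$. Since $f$ is nondecreasing, $G(s,c)-G(\bar s,c)\le f(s-c)(s^\alpha-\bar s^\alpha)$. So the continuous function $I(t)=\int\zeta G(u,\psi)(t)\d x$ satisfies, for a.e. $t$,
\begin{multline*}
I(t)-I(t-h)+\int\Big(\int_{t-h}^tA\d s\Big)\cdot\nabla\phi(t)\d x\\
\le\int\zeta(t)G\big(u(t-h),\psi(t)\big)-\zeta(t-h)G\big(u(t-h),\psi(t-h)\big)\d x.
\end{multline*}
Divide by $h$, integrate over $(t_1+h,t_2)$ and let $h\to0$. The time averages of $A_i$ converge in $L^{p_i'}_\loc$. The right-hand side converges by dominated convergence, since in case (3) the derivative $\partial_cG(s,c)=-\int_c^s\alpha|r|^{\alpha-1}f'(r-c)\d r$ is continuous.
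\end{proof}

The next estimate is a variant of \cite[Lemma 5.1]{CVV}.

\begin{lem}\label{lem:energy}
Let $u$ be a subsolution and $v=u_+$. There is $\Gamma$, depending only on the data, such that for all $0<k<h\le\infty$, $\eps\in(0,1]$, $0\le t_1<t_2$ and $\zeta\in C^1_c(\R^N;[0,1])$,
\begin{multline}\label{energy}
\int\zeta^P(G_{k,h}+\eps G_{k,\infty})(v)\d x\Big|_{t_1}^{t_2}+\frac1\Gamma\int_{t_1}^{t_2}\!\!\int\zeta^PE(\nabla T_{k,h}(v))\d x\d t\\
\le\Gamma\eps^{1-P}\sum_i\int_{t_1}^{t_2}\!\!\int(v-k)_+^{p_i}|\partial_i\zeta|^{p_i}\d x\d t.
\end{multline}
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:chain} with $\psi=0$, $f=T_{k,h}+\eps T_{k,\infty}$ and the cut-off $\zeta^P$. On $\{u>k\}$, by \eqref{structure}, $\zeta^{P-1}\le\zeta^{P/p_i'}$ and Young's inequality,
\[
A\cdot\nabla(\zeta^Pf(u))\ge\frac1{2\Lambda}\zeta^Pf'(u)E(\nabla u)-\gamma\sum_if(u)^{p_i}f'(u)^{1-p_i}|\partial_i\zeta|^{p_i}.
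\]
On this set $f(u)\le2(u-k)$ and $f'(u)\ge\eps$, and $f'(u)\ge1$ where $u<h$.
\end{proof}

\begin{defin}
The class $\EE$ consists of the measurable $v\ge0$ on $\R^N\times[0,\infty)$ with the following properties: $v(0)\in L^{\alpha+1}(\R^N)$ and $v(t)\in L^{\alpha+1}_\loc$ for every $t$; for all $i$ and $k,T>0$ we have $(v-k)_+\in L^{p_i}(S_T)$ and $\partial_i(v-k)_+\in L^{p_i}_\loc$; and \eqref{energy} holds.
\end{defin}

If $u$ is an integrable solution, then $u_\pm\in\EE$, because $-u$ solves an equation of the same type. Inequality \eqref{energy} is invariant under reflections and under \eqref{scaling}. Any fixed $\Gamma\ge1$ and $P\ge\max_ip_i$ could be used in the definition, and the constants below would then depend on them. For $v\in\EE$ we put
\[
m(k,t)=\int\big(v(t)^\alpha-k^\alpha\big)_+\d x.
\]

\begin{lem}\label{lem:global}
Let $v\in\EE$. Then $v(t)\in L^{\alpha+1}(\R^N)$ for all $t$, and $E(\nabla v)\in L^1(S_T)$. For $0<k<h<\infty$ and $t_1<t_2$,
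\begin{equation}\label{global}
m(h,t_2)+\frac1{\Gamma(h-k)}\int_{t_1}^{t_2}\!\!\int E(\nabla T_{k,h}(v))\d x\d t\le m(k,t_1).
\end{equation}
In particular $m(k,t)$, $\int v(t)^\alpha\d x$ and $\norm{v(t)}_\infty$ are nonincreasing in $t$.
\end{lem}
\begin{proof}
Take $\zeta=\zeta_o(x/\rho)$ in \eqref{energy}, with $\zeta_o=1$ near the origin. The right-hand side vanishes as $\rho\to\infty$. The choice $t_1=0$, $h=\infty$, followed by $k\to0$, gives the first two claims. For $h<\infty$, let $\eps\to0$ and use
\[
(h-k)(s^\alpha-h^\alpha)_+\le G_{k,h}(s)\le(h-k)(s^\alpha-k^\alpha)_+
\]
to obtain \eqref{global}. Letting $h\downarrow k$ shows that $m(k,\cdot)$ is nonincreasing. Finally let $k\to0$, or take $k\ge\norm{v(t_1)}_\infty$.
\end{proof}

\section{Critical Mass Lemma and Ultracontractive Bounds}\label{sec:sup}
Both results of this section are De Giorgi iterations, and should be compared with \cite[Lemma 7.1 and Theorem 8.2]{CVV}. We apply \eqref{Gag} only to bounded truncations. For this reason no upper bound on $\bar p$ or on $\max_ip_i$ is needed.

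\begin{lem}\label{lem:DG}
There is $\nu\in(0,1)$, depending only on the data, with the following property. Let $v\in\EE$ and $\theta,T\in(0,1]$. Suppose that $v\le1$ in $Q=K_1\times(0,T)$ and
\[
|\{v>\theta/2\}\cap Q|\le\nu\,\theta^{N+\alpha+1}.
\]
If either \textup{(a)} $v(0)=0$ in $K_1$, or \textup{(b)} $T=1$, then $v(T)\le\theta$ a.e. in $K_{1/2}$.
\end{lem}
\begin{proof}
Let $k_n=\theta(1-2^{-n-1})$ and $\rho_n=\frac12+2^{-n-1}$. Let $t_n=0$ in case (a), and $t_n=1-\rho_n$ in case (b). Put
\[
B_n(t)=\{v(t)>k_n\}\cap K_{\rho_n},\qquad Y_n=\int_{t_n}^T|B_n(t)|\d t.
\]
Choose $\zeta$ supported in $K_{\rho_n}$, equal to one on $K_{\rho_{n+1}}$, with $|\nabla\zeta|\le\gamma2^n$, and let $g=\zeta^P(v-k_n)_+$. Use \eqref{energy} with $k=k_n$, $h=\infty$ and $\eps=1$. In case (a) take $t_1=0$; in case (b) average the initial time over $(t_n,t_{n+1})$. We have $G_{k_n,\infty}\le1$ on $[0,1]$, and $G_{k_n,\infty}\ge4^{-n}\theta^{\alpha+1}/\gamma$ on $[k_{n+1},\infty)$. Therefore
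\begin{equation}\label{DG1}
4^{-n}\theta^{\alpha+1}\sup_{t_{n+1}\le t\le T}|B_{n+1}(t)|+\int_{t_{n+1}}^T\!\int E(\nabla g)\d x\d t\le\gamma2^{nP}Y_n.
\end{equation}
Apply \eqref{Gag} with $B=B_{n+1}(t)$ and $d=2^{-n-2}\theta$, and integrate in time. By H\"older's inequality and \eqref{DG1},
\[
Y_{n+1}\le\frac{2^{n+2}}\theta\sup_t|B_{n+1}(t)|^{\frac1N}\,Y_n^{1-\frac1{\bar p}}\big(\gamma2^{nP}Y_n\big)^{\frac1{\bar p}}\le\gamma\theta^{-\frac{N+\alpha+1}N}b^nY_n^{1+\frac1N},\qquad b=2^{2P+3}.
\]
For small $\nu$, \eqref{fast} gives $Y_n\le b^{-n}Y_0$. Then $|B_{n+1}(T)|\to0$ by \eqref{DG1}.
\end{proof}

\begin{theo}\label{thm:ultra}
Let $v\in\EE$, $q\ge\alpha$ and $\lambda_q>0$. Then for all $t>0$,
\[
\norm{v(t)}_\infty\le\gamma t^{-N/\lambda_q}\Big(\int v(0)^q\d x\Big)^{\bar p/\lambda_q}.
\]
\end{theo}
\begin{proof}
By \eqref{scaling-mass}, it suffices to show that $v(1)\le1$ when $\int v(0)^q$ is small. Let
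\[
k_n=1-2^{-n-1},\qquad t_n=1-2^{-n},\qquad Z_n=\sup_{k\ge k_n}k^{q-\alpha}m(k,t_n),
\]
so that $Z_0\le\int v(0)^q$. Fix $r\ge k_{n+1}$ and put $d=2^{-n-3}r$. Then $r-2d\ge k_{n+1}^2\ge k_n$. By Lemma \ref{lem:global}, for $t\ge t_n$,
\[
|\{v(t)>r-d\}|\le\frac{m(r-2d,t_n)}{(r-d)^\alpha-(r-2d)^\alpha}\le\gamma2^nr^{-q}Z_n,\qquad
\int_{t_n}^{t_{n+1}}\!\!\int E(\nabla T_{r-d,r}(v))\le\gamma r^{1+\alpha-q}Z_n.
\]
Apply \eqref{Gag} to $T_{r-d,r}(v(t))$ and average over $(t_n,t_{n+1})$. Jensen's inequality gives
\[
2^{n+1}\int_{t_n}^{t_{n+1}}|\{v(t)>r\}|\d t\le\gamma8^nZ_n^{1+\frac1N}r^{-q-\delta},\qquad\delta=1+\frac qN-\frac{1+\alpha}{\bar p}=\frac{\lambda_q}{N\bar p}>0.
\]
The function $m(k,t)=\int_k^\infty\alpha r^{\alpha-1}|\{v(t)>r\}|\d r$ is nonincreasing in $t$. Hence, for $k\ge k_{n+1}$,
\[
m(k,t_{n+1})\le\gamma8^nZ_n^{1+\frac1N}k^{\alpha-q-\delta},
\]
and so $Z_{n+1}\le\gamma8^nZ_n^{1+1/N}$. If $Z_0$ is small, \eqref{fast} yields $m(1,1)\le Z_n\to0$.
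\end{proof}

\section{Support of Solutions}\label{sec:supp}
In this section $j$ is fixed, $p=p_j$ and $\kappa=\kappa_j>0$. By reflection it is enough to bound the support in the direction of increasing $x_j$.

\subsection{The case $p_j\ne\bar p_\alpha$}
The first two lemmas hold for every $p_j>\alpha+1$.

\begin{lem}\label{lem:half}
Let $v\in\EE$. Suppose that, on $\{x_j>R\}$, we have $v(t_o)=0$ and $v(t)\le U$ for $t_o<t\le t_o+T$. Then for these $t$,
\[
v(t)=0\quad\text{on }\{x_j>R+\gamma(TU^\kappa)^{1/p}\}.
\]
\end{lem}
\begin{proof}
Let $\nu_o=2^{-2N-\alpha-1}\nu$. Rescale by \eqref{scaling} with $\tau=T/\nu_o$, around any $x_o$ with $x_{o,j}\ge R+L_j$. The rescaled times are at most $\nu_o$, so the measure condition of Lemma \ref{lem:DG}(a) holds trivially with $\theta=\frac12$. Hence $v(t)\le U/2$ on $\{x_j>R+(TU^\kappa/\nu_o)^{1/p}\}$ for $t_o<t\le t_o+T$. Repeat the argument with $U/2,U/4,\dots$ The shifts form a convergent geometric series, because $\kappa>0$.
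\end{proof}

Since $\norm{u(t)}_\infty$ is nonincreasing, every integrable solution therefore satisfies
\begin{equation}\label{dyadic}
R_j(t)\le R_j(t/2)+\gamma\big(t\,\norm{u(t/2)}_\infty^\kappa\big)^{1/p}.
\end{equation}
For unbounded data we must still exclude a jump of the support at $t=0$. We use cut-offs in one variable, as in \cite{DMV}.

\begin{lem}\label{lem:start}
Let $v\in\EE$ with $v(0)=0$ on $\{x_j>0\}$. Suppose that $\norm{v(t)}_\infty\le Bt^{-a}$ with $B>0$ and $0<a\kappa<1$. Then for every $\delta>0$ we have $v(t)=0$ on $\{x_j>3\delta\}$ for all small $t$.
\end{lem}
\begin{proof}
For $r\ge0$ let $e(r,t)=\sup_{s\le t}\int_{\{x_j>r\}}v(s)^{\alpha+1}\d x$. This is bounded, by the proof of Lemma \ref{lem:global}. In \eqref{energy} take $h=\infty$, $\eps=1$, $t_1=0$ and $\zeta=\eta(x_j)\zeta_o(x/\rho)$, where $\eta$ increases from $0$ to $1$ on $[r,r+d]$ and $|\eta'|\le2/d$. Letting $\rho\to\infty$ and then $k\to0$, we get
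\[
e(r+d,t)\le\gamma d^{-p}\int_0^t\!\!\int_{\{x_j>r\}}v^p\d x\d s\le Cd^{-p}\,t^{1-a\kappa}\,e(r,t).
\]
After $n$ steps with $d=\delta/n$, we find $e(\delta,t)\le C_nt^{n(1-a\kappa)}$. Thus $e(\delta,t)$ vanishes faster than any power of $t$ as $t\to0$.

Now rescale with $t_o=\tau=t/2$, $U=B(t/2)^{-a}$ and $x_{o,j}\ge2\delta$. For small $t$ we have $U\ge1$ and $L_j\le\delta$. With $\theta=1/U$,
\[
\big|\{\tilde v>\theta/2\}\cap(K_1\times(0,1))\big|\le\frac{2^{\alpha+1}e(\delta,t)}{L_1\cdots L_N}.
\]
Since $\theta$ and the $L_i$ are multiples of powers of $t$, Lemma \ref{lem:DG}(b) applies for all small $t$. It gives $v(t)\le1$ on $\{x_j>2\delta\}$, and Lemma \ref{lem:half} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts \textup{(i)} and \textup{(iii)}]
In (i), the inequalities $\alpha+1<p<\bar p_q$ mean that $0<N\kappa<\lambda_q$. By Theorem \ref{thm:ultra} and Lemma \ref{lem:start}, applied to $u_\pm$, we have $\limsup_{t\to0}R_j(t)\le R_j(0)$. Moreover \eqref{dyadic} becomes
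\[
R_j(t)\le R_j(t/2)+\gamma M_q^{\frac{\bar p\kappa}{\lambda_qp}}t^{\beta_j(q)},\qquad\beta_j(q)>0.
\]
Summing over the times $2^{-n}t$ proves (i).

In (iii), $R_j$ is bounded on $[0,1]$ by (i). Choose $q_o\in[\alpha,q)$ with $\alpha+1<\bar p_{q_o}<p$. Then $M_{q_o}\le M+M_q<\infty$, $\lambda_{q_o}>0$ and $\beta_j(q_o)<0$. Theorem \ref{thm:ultra} and \eqref{dyadic} give $R_j(t)\le R_j(t/2)+Ct^{\beta_j(q_o)}$, and these increments are summable over dyadic times $t\ge1$.
\end{proof}

\subsection{The case $p_j=\bar p_\alpha$}
We now have
\begin{equation}\label{crit}
p/\bar p=1+\alpha/N,\qquad\lambda_\alpha=N\kappa.
\end{equation}
Exponential weights are familiar from Gaussian bounds for linear equations \cite{Da}. The weight that we use depends on the solution itself. For $0\le v\in L^\alpha(\R^N)$ and $\eps,r>0$, define
\begin{equation}\label{mu}
\mu(r)=\int\big(v^\alpha-r^\alpha e^{-\alpha x_j}\big)_+\d x,\qquad\Omega(r)=e^{\mu(r)/\eps}.
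\end{equation}
The function $\Omega$ is continuous and nonincreasing, and $1\le\Omega\le\exp(\eps^{-1}\int v^\alpha)$.

The key step is a weighted Poincar\'e inequality with an arbitrarily small constant. Where a level set of $v$ is thick, the weight decays quickly and a Hardy inequality applies. Where it is thin, Gagliardo's inequality provides the small constant.

\begin{lem}\label{lem:Poinc}
Assume \eqref{crit}. For every $\delta\in(0,1)$ there is $\eps>0$, depending only on $\delta$ and the data, such that
\[
\int e^{x_j}\Omega(ve^{x_j})\,v^p\d x\le\delta\int e^{x_j}\Omega(ve^{x_j})\,E(\nabla v)\d x
\]
whenever $0\le v\in L^\alpha\cap L^\infty$ vanishes for large $x_j$ and $E(\nabla v)\in L^1$.
\end{lem}
\begin{proof}
For $k\in\{2^l:l\in\mathbb Z\}$ set
\[
w_k(y)=e^y\Omega(ke^y),\qquad g_k=T_{k/2,k}(v),\qquad H_k=E(\nabla g_k)+k^p\chi_{\{v>k/2\}},\qquad X_k=k^p\int_{\{v>k\}}w_k\d x.
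\]
Inside space integrals, functions of $y$ are evaluated at $y=x_j$. We claim that for every $L>0$,
\begin{equation}\label{claim}
X_k\le\Big(\frac4L+C_L\,\eps^{1/N}\Big)\int w_kH_k\d x,
\end{equation}
where $C_L$ depends only on $L$ and the data.

To prove this, drop the index $k$. We have $g\in W^{1,1}(\R^N)$ and, by Young's inequality,
\begin{equation}\label{pointwise}
|\partial_ig|\le k^{\frac p{p_i}-p}H,\qquad g+|\partial_jg|\le2k^{1-p}H.
\end{equation}
By Fubini's theorem, $\mu(ke^y)=\int_y^\infty V$, where
\[
V(y)=\alpha k^\alpha\int_{\{ve^{x_j}>ke^y\}}e^{\alpha(y-x_j)}\d x.
\]
The function $V$ is bounded and right-continuous, and $e^{-\alpha y}V(y)$ is nonincreasing. Furthermore,
\begin{equation}\label{V}
w'=(1-V/\eps)\,w,\qquad k^\alpha\big|\{v>k\}\cap\{y<x_j<y+1\}\big|\le\gamma V(y).
\end{equation}

\emph{Thick part.} Integrating by parts in $x_j$ and using \eqref{pointwise},
\[
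\frac1\eps\int Vwg\d x=\int(w-w')g\d x=\int w\,(g+\partial_jg)\d x\le2k^{1-p}\int wH\d x.
\]
Since $g=k/2$ on $\{v>k\}$, the set $\{V(x_j)\ge L\eps\}$ contributes at most $\frac4L\int wH$ to $X_k$.

\emph{Thin part.} For each integer $n$ such that $\{V<L\eps\}\cap[n,n+1)$ is nonempty, let $y_n$ be the infimum of this set. The intervals $I_n=[y_n,y_n+1)$ cover $\{V<L\eps\}$, and no point lies in more than two of them. We have $V(y_n)\le L\eps$, hence $V\le e^\alpha L\eps$ on $I_n$. By \eqref{V},
\[
\sup_{I_n}w\le C_L\inf_{I_n}w,\qquad k^\alpha|B_n|\le\gamma L\eps,\qquad\text{where }B_n=\{v>k,\ x_j\in I_n\}.
\]
The slab version of \eqref{Gag}, together with \eqref{pointwise}, gives
\[
\frac k2|B_n|\le2|B_n|^{\frac1N}k^{\frac p{\bar p}-p}\int_{\{x_j\in I_n\}}H\d x.
\]
By \eqref{crit}, this reads $k^p|B_n|\le4(k^\alpha|B_n|)^{1/N}\int_{\{x_j\in I_n\}}H\d x$. We insert the weight and sum over $n$, and \eqref{claim} follows.

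\emph{Summation over the levels.} Choose first $L$ and then $\eps$ so that the bracket in \eqref{claim} is at most $2^{-p-1}\delta$. The sum $X=\sum_kX_k$ is finite, because $e^{x_j}v^p\in L^1$. Since $\Omega$ is nonincreasing, we have $w_k\le w_{k/2}$, and $w_k\le e^{x_j}\Omega(ve^{x_j})$ on $\{k/2<v<k\}$. Hence
\[
X\le2^{-p-1}\delta\Big(\int e^{x_j}\Omega(ve^{x_j})E(\nabla v)\d x+2^pX\Big),
\]
and the last term can be absorbed. Finally, $e^{x_j}\Omega(ve^{x_j})v^p\le2^pk^pw_k$ on $\{k<v\le2k\}$, so the left-hand side in the lemma is at most $2^pX$.
\end{proof}

\begin{lem}\label{lem:moment}
Assume \eqref{crit}. Let $u$ be an integrable solution with $|u_0|\le1$, $M<\infty$, and $u_0=0$ on $\{x_j>0\}$. Then for all $T>0$,
\begin{equation}\label{moment}
\int e^{x_j}|u(T)|^{\alpha+1}\d x\le\gamma e^{\gamma M},
\end{equation}
and $u(T)=0$ on $\{x_j>\gamma(M+\log(2+T))\}$.
\end{lem}
\begin{proof}
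It suffices to treat $v=u_+$. By Lemmas \ref{lem:global} and \ref{lem:half}, we have $v\le1$, $\int v(t)^\alpha\le M$, and $v(t)=0$ on $\{x_j>\gamma t^{1/p}\}$. Also $E(\nabla u)\in L^1(S_T)$, so $A_i\in L^{p_i'}(S_T)$. Define $\mu(r,t)$ and $\Omega(r,t)$ by \eqref{mu} for the function $v(t)$, and put
\[
J(t)=\eps\int_0^\infty\big(\Omega(r,t)-1\big)\d r,\qquad\phi(x,t)=\int_0^{v(x,t)e^{x_j}}\Omega(r,t)\d r.
\]
Since $\mu(r,t)=0$ for $r\ge\exp(\gamma t^{1/p})$,
\begin{equation}\label{J}
\frac\alpha{\alpha+1}\int e^{x_j}v(t)^{\alpha+1}\d x=\int_0^\infty\mu(r,t)\d r\le J(t)\le\eps\exp\big(M/\eps+\gamma t^{1/p}\big).
\end{equation}
On $S_T$ we have $0\le\phi\le Cv$ and $\partial_i\phi\in L^{p_i}$. Thus $\phi(t)$ may be used in \eqref{slice} for a.e. $t$: test with $(\phi(t)-k)_+\zeta_o(x/\rho)$, and let first $\rho\to\infty$ and then $k\to0$. By the convexity of the exponential and of the positive part,
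\begin{align*}
J(t)-J(t-h)&\le\int_0^\infty\Omega(r,t)\big(\mu(r,t)-\mu(r,t-h)\big)\d r\\
&\le\int_0^\infty\Omega(r,t)\int_{\{v(t)e^{x_j}>r\}}\big(u^\alpha(t)-u^\alpha(t-h)\big)\d x\d r\\
&=\int\big(u^\alpha(t)-u^\alpha(t-h)\big)\phi(t)\d x=-\int\Big(\int_{t-h}^tA\d s\Big)\cdot\nabla\phi(t)\d x.
\end{align*}
Divide by $h$, integrate over $(h,T)$ and let $h\to0$. The left-hand side of \eqref{J} is lower semicontinuous in $t$, so we obtain
\[
\frac\alpha{\alpha+1}\int e^{x_j}v(T)^{\alpha+1}\d x\le\eps e^{M/\eps}-\iint_{S_T}A\cdot\nabla\phi\d x\d t.
\]
By \eqref{structure} and Young's inequality, with $\gamma_o\ge1$ depending only on the data,
\[
A\cdot\nabla\phi=e^{x_j}\Omega(ve^{x_j},t)\,(A\cdot\nabla v+vA_j)\ge e^{x_j}\Omega(ve^{x_j},t)\Big(\frac{E(\nabla v)}{2\Lambda}-\gamma_ov^p\Big).
\]
Choose $\eps$ from Lemma \ref{lem:Poinc} with $\delta=1/(2\Lambda\gamma_o)$. Then $\int A\cdot\nabla\phi\d x\ge0$ for a.e. $t$, and \eqref{moment} follows.

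Next let $\theta=(2+T)^{-1/\kappa}$. Consider a cylinder $(x_o+K_1)\times I$ with $|I|\le1$ and $x_{o,j}\ge R\ge1$. By \eqref{moment}, the part of it where $v>\theta/2$ has measure at most $\gamma e^{\gamma M-R}\theta^{-\alpha-1}$. This is below $\nu\theta^{N+\alpha+1}$ if $R$ is a large multiple of $M+\log(2+T)$. We apply Lemma \ref{lem:DG} on $(0,t)$ if $t\le1$, and on $(t-1,t)$ otherwise. It gives $v(t)\le\theta$ on $\{x_j>R\}$ for all $t$. Since $T\theta^\kappa\le1$, Lemma \ref{lem:half} shows that $v(T)=0$ on $\{x_j>R+\gamma\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)}]
We may assume $M>0$. Part (i) with $q=\alpha+1$ gives $R_j(1)<\infty$. By Theorem \ref{thm:ultra} and \eqref{crit}, we have $\norm{u(1)}_\infty\le U$, where $U^\kappa=\gamma M^{p/(N+\alpha)}$.

Fix $t>1$ and let $\ell=\log(1+t)$. Rescale by \eqref{scaling} with this $U$, with $t_o=1$ and $x_o=R_j(1)e_j$, and with $\tau$ chosen so that
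\[
L_j=(M/\ell)^{\frac1{N+\alpha}},\qquad\text{that is,}\quad\tau=\gamma^{-1}\ell^{-\frac p{N+\alpha}}.
\]
By \eqref{scaling-mass} and \eqref{crit}, the mass of $\tilde u(0)$ is at most $ML_j^{-N-\alpha}=\ell$. The time $t$ corresponds to $T=(t-1)/\tau$, and $\log(2+T)\le\gamma\ell$. Lemma \ref{lem:moment} and its mirror image give $R_j(t)\le R_j(1)+\gamma L_j\ell$, which is the claim.
\end{proof}

\section{Two-sided Estimates}\label{sec:two}
The proof of the next lemma uses Otto's doubling of the time variable \cite{Ot}.

\begin{lem}\label{lem:max}
If $A=A(\xi)$ is monotone, the maximum of two bounded subsolutions $u,v$ is a subsolution.
\end{lem}
\begin{proof}
Let $f(r)=\min\{(\frac12+\frac r\delta)_+,1\}$, so that $f(r)+f(-r)=1$. Let $\zeta=\varphi(x,t)\varrho(t-s)$, where $\varphi\ge0$ is a test function and $\varrho$ is a mollifier with small support. Write $u=u(x,t)$ and $v=v(x,s)$. Apply Lemma \ref{lem:chain}(2) to $u$ with $\psi=v(s)$, and to $v$ with $\psi=u(t)$. Integrate in the remaining time variable and add. The term $\zeta f'(u-v)(A(\nabla u)-A(\nabla v))\cdot\nabla(u-v)$ is nonnegative, so
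\[
\iiint\big[f(u-v)A(\nabla u)+f(v-u)A(\nabla v)\big]\cdot\nabla\zeta\le\iiint G(u,v)\partial_t\zeta+G(v,u)\partial_s\zeta.
\]
Let $w=\max\{u,v\}$ and let $\delta\to0$. The bracket tends to $A(\nabla w)$ a.e., while $G(u,v)\to w^\alpha-v^\alpha$ and $G(v,u)\to w^\alpha-u^\alpha$. The terms $v^\alpha\partial_t\zeta$ and $u^\alpha\partial_s\zeta$ integrate to zero. Hence
\[
\iiint\varrho(t-s)\big(A(\nabla w)\cdot\nabla\varphi-w^\alpha\partial_t\varphi\big)\le0.
\]
Finally let $\varrho$ tend to the Dirac mass. Time translations and the operation $\max$ are continuous in the local Sobolev norms, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Lemmas \ref{lem:global} and \ref{lem:half}, $u$ is nonnegative and bounded, and has compact support in each $S_T$. By \eqref{slice}, $\int u(t)^\alpha\d x=M$ for all $t$. We first show that
\begin{equation}\label{decay}
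\norm{u(t)}_\infty\le Ct^{-a}.
\end{equation}
If $\max_ip_i<\bar p_\alpha$, then $a=N/\lambda_\alpha$ and this is Theorem \ref{thm:ultra}.

Otherwise $A=A(\xi)$ is monotone. Let $I=\{i:a\kappa_i<1\}$, which is nonempty by \eqref{root}, and write $x=(x',x'')$ with $x'=(x_i)_{i\in I}$. Let $(h_l)$ enumerate the rational vectors in the variables $x''$, and put
\[
u_n(x,t)=\max_{l\le n}u(x',x''+h_l,t),\qquad W=\sup_nu_n\ge u.
\]
By Lemmas \ref{lem:max} and \ref{lem:energy}, each $u_n$ satisfies \eqref{energy}. So does $W$, by bounded convergence and weak lower semicontinuity of the gradient term. For each $t$, the function $W(t)$ is invariant under rational translations in $x''$, hence it agrees a.e. with a function of $x'$ alone.

In \eqref{energy} for $W$, take $\zeta=\zeta_1(x')\zeta_2(x''/\rho)$, divide by $\int\zeta_2(x''/\rho)^P\d x''$ and let $\rho\to\infty$. We obtain \eqref{energy} in the variables $x'$, with a larger $\Gamma$. On bounded time intervals $W$ is bounded and compactly supported in $x'$. So $W$ belongs to the class $\EE$ in dimension $|I|$, with exponents $(p_i)_{i\in I}$. Theorem \ref{thm:ultra} with $q=\alpha$ gives decay with the exponent
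\[
\frac{\sum_{i\in I}1/p_i}{\alpha+\sum_{i\in I}\kappa_i/p_i},
\]
which equals $a$ by \eqref{root}. This proves \eqref{decay}.

Let $b_i=(1-a\kappa_i)_+/p_i$. Summing \eqref{dyadic} over dyadic times gives, for $t\ge2$, $R_i(t)\le Ct^{b_i}$ if $a\kappa_i\ne1$, and $R_i(t)\le C\log t$ otherwise. Since $\sum_ib_i=\alpha a$,
\[
M=\int u(t)^\alpha\d x\le2^N\big(t^a\norm{u(t)}_\infty\big)^\alpha\prod_i\big(t^{-b_i}R_i(t)\big).
\]
Each factor on the right is bounded above by a constant, or by $C\log t$ if $a\kappa_i=1$. The lower bounds follow.
\end{proof}

\section{Optimality of the Estimates}\label{sec:opt}
We construct an explicit barrier together with its flux, fit a monotone field to this pair, and compare a solution with the barrier.

\subsection{Fields, existence and comparison}
A pair of measurable vector fields $(\bar\xi,F)$ is \emph{admissible} if, for some $C$ and all $i$,
\[
F\cdot\bar\xi\ge C^{-1}E(\bar\xi),\qquad|F_i|\le CE(\bar\xi)^{1-1/p_i}.
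\]

\begin{lem}\label{lem:field}
For every admissible pair there is a monotone field $A$ satisfying \eqref{structure} such that $A(x,t,\bar\xi(x,t))=F(x,t)$.
\end{lem}
\begin{proof}
Let $B=F-A^0(\bar\xi)/(2C)$, so that $B\cdot\bar\xi\ge E(\bar\xi)/(2C)$ and $|B_i|\le C'E(\bar\xi)^{1-1/p_i}$. With $f(s)=\min\{(2s-1)_+,1\}$, set
\[
A(x,t,\xi)=\frac{A^0(\xi)}{2C}+f\Big(\frac{B\cdot\xi}{B\cdot\bar\xi}\Big)B,
\]
omitting the last term where $\bar\xi=0$. That term is monotone in $\xi$ and has nonnegative product with $\xi$. Where it is nonzero we have $E(\bar\xi)\le4C\,B\cdot\xi$, hence $E(\bar\xi)\le C''E(\xi)$ by Young's inequality. This gives the growth condition.
\end{proof}

A general existence theory is developed in \cite{Ve}. For completeness we prove the case that we need, by the scheme of \cite{AL}.

\begin{lem}\label{lem:exist}
Let $A$ be monotone and satisfy \eqref{structure}, and let $u_0\ge0$ be bounded with compact support. Then \eqref{CP} has a bounded, nonnegative, integrable solution.
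\end{lem}
\begin{proof}
The space $X=\{v\in L^{\alpha+1}(\R^N):\partial_iv\in L^{p_i}\text{ for all }i\}$ is reflexive. Let $1/h\in\mathbb N$. Starting from $u_0$, the Browder--Minty theorem gives $u_n\in X$ with
\[
\int(u_n^\alpha-u_{n-1}^\alpha)\phi\d x+\int_{(n-1)h}^{nh}\int A(x,t,\nabla u_n)\cdot\nabla\phi\d x\d t=0\qquad\text{for all }\phi\in X.
\]
Let $v_h=u_n$ on $((n-1)h,nh]$, and $\Psi(v)=\frac\alpha{\alpha+1}\int|v|^{\alpha+1}$. Testing with $(u_n)_-$, $(u_n-\norm{u_0}_\infty)_+$ and $u_n$, we get $0\le v_h\le\norm{u_0}_\infty$ and
\begin{equation}\label{discrete}
\Psi(v_h(T))+\iint_{S_T}A(x,t,\nabla v_h)\cdot\nabla v_h\le\Psi(u_0),\qquad T\in h\mathbb N.
\end{equation}
Now sum the equations between the times $t$ and $t+s$, where $s<1$, and test with $v_h(t+s)-v_h(t)$. By H\"older's inequality and \eqref{discrete},
\[
\iint_{S_T}\big(v_h^\alpha(t+s)-v_h^\alpha(t)\big)\big(v_h(t+s)-v_h(t)\big)\le C_T(s+h)^{1/P}.
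\]
By the Kolmogorov--Riesz theorem, $v_h\to u$ a.e. along a subsequence. We may assume that $\partial_iv_h\rightharpoonup\partial_iu$ in $L^{p_i}$ and $A_i(x,t,\nabla v_h)\rightharpoonup\bar A_i$ in $L^{p_i'}$. The equations show that $v_h^\alpha(t)$ converges weakly in $L^{1+1/\alpha}$ for every $t$. The limit is a weakly continuous representative of $u^\alpha$ with initial value $u_0^\alpha$. It satisfies \eqref{slice} with equality for all $\phi\in X$, with $\bar A$ in place of $A$.

By convexity, for every $s\ge0$ and a.e. $t$,
\[
\Psi(u(s))-\Psi(u(t))\ge-\int\Big(\int_t^s\bar A\Big)\cdot\nabla u(t)\d x.
\]
Taking $s=t\pm\delta$ and $\delta\to0$ shows that $\Psi(u(t))$ agrees a.e. with a primitive $\bar\Psi$ of $-\int\bar A\cdot\nabla u\d x$. For fixed $s$, the average of the right-hand side over $t\in(s,s+\delta)$ tends to zero by H\"older's inequality, so $\Psi(u(s))\ge\bar\Psi(s)$. Weak lower semicontinuity gives the reverse inequality. Hence $\Psi(u)=\bar\Psi$ everywhere, and $u\in C([0,\infty);L^{\alpha+1})$ by uniform convexity. For integer $T$, \eqref{discrete} now yields
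\[
\limsup_{h\to0}\iint_{S_T}A(x,t,\nabla v_h)\cdot\nabla v_h\le\Psi(u_0)-\Psi(u(T))=\iint_{S_T}\bar A\cdot\nabla u.
\]
Minty's lemma gives $\bar A=A(x,t,\nabla u)$. The solution is integrable because it is bounded and lies in $L^{\alpha+1}(S_T)$.
\end{proof}

\begin{lem}\label{lem:comp}
Let $A$ and $u$ be as in Lemma \ref{lem:exist}. Let $\psi\ge0$ be locally Lipschitz, with $\psi^{\alpha-1}\partial_t\psi\,\chi_{\{\psi>0\}}\in L^1_\loc(\R^N\times[0,\infty))$.
\begin{enumerate}
\item[(1)] If $\psi$ is a supersolution, $u_0\le\psi(0)$, and $u$ has bounded support in each $S_T$, then $u\le\psi$.
\item[(2)] If $\psi$ is a subsolution with bounded support in each $S_T$, and $u_0\ge\psi(0)$, then $u\ge\psi$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $f(s)=\min\{s_+/\delta,1\}$ in case (1), and $f(s)=-\min\{s_-/\delta,1\}$ in case (2). Apply Lemma \ref{lem:chain}(3) with $\zeta=\zeta(x)$ equal to one on the support of $f(u-\psi)$. Subtract the inequality for $\psi$, tested with $f(u-\psi)$. By monotonicity,
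\[
\int G(u,\psi)(T)\d x\le\iint_{S_T\cap\{\psi>0\}}\zeta\,\big(\partial_cG(u,\psi)+\alpha\psi^{\alpha-1}f(u-\psi)\big)\partial_t\psi.
\]
The bracket is bounded by $C(1+\psi^{\alpha-1})$ and tends to zero as $\delta\to0$. The left-hand side tends to $\int(u^\alpha-\psi^\alpha)_\pm(T)\d x$, which therefore vanishes.
\end{proof}

Both barriers are written in self-similar variables. Given $a>0$, put $b_i=(1-a\kappa_i)/p_i$ and
\begin{equation}\label{ss}
\psi(x,t)=t^{-a}v(z,\tau),\qquad\mathbf F_i(x,t)=t^{b_i-a\alpha-1}F_i(z,\tau),\qquad z_i=x_it^{-b_i},\quad\tau=\log t.
\end{equation}
Since $(a+b_i)p_i=1+a(\alpha+1)$ for all $i$, the pair $(\nabla\psi,\mathbf F)$ is admissible whenever $(\nabla_zv,F)$ is. Moreover,
\begin{equation}\label{ss-eq}
t^{a\alpha+1}\big(\partial_t\psi^\alpha-\nabla\cdot\mathbf F\big)=\partial_\tau v^\alpha-a\alpha v^\alpha-\sum_ib_iz_i\partial_{z_i}v^\alpha-\nabla_z\cdot F.
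\end{equation}

\subsection{The power law}
\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(a)}]
Take $a>N/\lambda_\alpha$ so close to $N/\lambda_\alpha$ that $a\le N/\lambda_\alpha+\eps$, $b_j\ge\beta_j(\alpha)-\eps$ and $b:=\sum_ib_i>0$. Then $\eta:=a\alpha-b=(a\lambda_\alpha-N)/\bar p>0$. Let
\[
\rho=\sum_i\frac{|z_i|^{p_i'}}{p_i'},\qquad v=(1-\rho)_+,\qquad\omega=\frac1\rho\sum_ib_i|z_i|^{p_i'},\qquad d=\sum_i\frac1{p_i'}.
\]
Consider the fields $X=(b_iz_i)_i$, $Z=(z_i/p_i')_i$ and $Y=X-\omega Z$. The function $\omega$ is bounded and $Z\cdot\nabla\omega=0$. Also,
\[
Z\cdot\nabla\rho=\rho,\quad X\cdot\nabla\rho=\omega\rho,\quad Y\cdot\nabla\rho=0,\qquad\nabla\cdot Z=d,\quad\nabla\cdot X=b,\quad\nabla\cdot Y=b-d\omega.
\]
Let $g(\rho)=(1-\rho)^\alpha$ and $g_\delta(\rho)=(1+\delta-\rho)^\alpha$. Define $F=0$ for $\rho\ge1$, and for $\rho<1$ set
\[
-F=fZ-\frac{\rho g_\delta'}d\,Y+(g-g_\delta)X,\qquad f(\rho)=\frac bd\,g_\delta(\rho)+\eta\int_0^1s^{d-1}g(\rho s)\d s.
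\]
The three terms of $-F$ have divergences
\[
bg_\delta+\frac bd\rho g_\delta'+\eta g,\qquad-\frac bd\rho g_\delta'+\omega\rho g_\delta',\qquad b(g-g_\delta)+\omega\rho(g'-g_\delta').
\]
Their sum is $a\alpha g+\omega\rho g'$, so the right-hand side of \eqref{ss-eq} vanishes in $\{\rho<1\}$.

We have $f\ge\eta\int_0^1s^{d-1}g(s)\d s>0$, and $g_\delta\to g$ uniformly as $\delta\to0$. Fix $\delta>0$ small. Then in $\{\rho<1\}$,
\[
F\cdot\nabla v=\rho\big(f+(g-g_\delta)\omega\big)\ge c\rho,\qquad E(\nabla v)=\sum_i|z_i|^{p_i'}\asymp\rho,\qquad|F_i|\le C|z_i|.
\]
Hence $(\nabla v,F)$ is admissible. On $\{\rho=1\}$ the inner trace of $F$ points inwards, so the jump of $F$ adds a nonnegative measure to $\nabla\cdot F$. Thus $\psi(x,1+t)$ is a subsolution for the field given by Lemma \ref{lem:field}.

Let $u$ be the solution from Lemma \ref{lem:exist} with datum $\psi(\cdot,1)$. Since $(1-\rho)^{\alpha-1}$ is integrable on $\{\rho<1\}$, Lemma \ref{lem:comp} gives $u(t)\ge\psi(1+t)$. Therefore $R_j(t)\ge(1+t)^{b_j}$ and $\norm{u(t)}_\infty\ge(1+t)^{-a}$.
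\end{proof}

\subsection{The logarithmic law}
Here the barrier is an exact solution. It is a Barenblatt profile in the first $N-1$ variables, whose height varies in $(x_N,\log t)$ like a rarefaction wave.

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(b)}]
Write $n=N-1$, $r=p_1$, $p=p_N$ and $\kappa=\kappa_N$. The condition $p=\bar p_\alpha$ means $p=r(1+\alpha/n)$. In \eqref{ss} take $a=1/\kappa$, so that $b_N=0$ and $b_i=b:=a\alpha/n$ for $i\le n$. Denote the rescaled space variable by $(z,y)\in\R^n\times\R$. By \eqref{ss-eq}, the equation to be solved is
\begin{equation}\label{res}
\partial_\tau v^\alpha=\nabla_z\cdot(F'+bzv^\alpha)+\partial_yF_N,\qquad F=(F',F_N).
\end{equation}

\emph{The profile.} Let $\sigma=(r-\alpha-1)/r$ and $\varphi(s)=(1-s^{r'})_+^{(r-1)/(r-1-\alpha)}$. Then
\begin{equation}\label{ident}
|\varphi'|^{r-1}=cs\varphi^\alpha,\qquad\frac p\kappa(\alpha+n\sigma)=n+\alpha.
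\end{equation}
For $y\le0$ let $v=0$ and $F=0$. For $y>0$ and $\tau\ge1$, put $K=(y/\tau)^{p/\kappa}$, $s=|z|K^{-\sigma}$ and
\[
v=K\varphi(s),\qquad F'=K^\alpha\Big(\frac{g(s,\tau)}\tau-b\varphi(s)^\alpha\Big)z,\qquad F_N=K^\alpha\,\frac y\tau\,h(s,\tau),
\]
with $g$ and $h$ still to be chosen. Let $\DD=n+s\partial_s$, so that $\nabla_z\cdot(zg)=\DD g$, and let $\vartheta=p\sigma/\kappa$. By \eqref{ident},
\[
\tau K^{-\alpha}\partial_\tau v^\alpha=\vartheta\DD\varphi^\alpha-(n+\alpha)\varphi^\alpha,\qquad\tau K^{-\alpha}\partial_yF_N=(N+\alpha)h-\vartheta\DD h.
\]
Hence \eqref{res} holds in $\{y>0\}$ if
\[
g=\vartheta(\varphi^\alpha+h)-s^{-n}\int_0^s\varsigma^{n-1}Q(\varsigma,\tau)\d\varsigma,\qquad Q=(n+\alpha)\varphi^\alpha+(N+\alpha)h.
\]
Choose smooth functions $h_0,h_1\ge0$, with $h_0=1$ on $[0,\frac14]$, $h_0=0$ on $[\frac12,\infty)$, and $h_1\not\equiv0$ supported in $[\frac14,\frac34]$. Put
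\[
h=\tau^{1-p}h_0-c(\tau)h_1,
\]
where the bounded function $c(\tau)$ is determined by $\int_0^1\varsigma^{n-1}Q\d\varsigma=0$. For $s\in[\frac34,1]$ the integral in the formula for $g$ equals $-(n+\alpha)\int_s^1\varsigma^{n-1}\varphi^\alpha\d\varsigma$, and for $s\ge1$ it vanishes. Since $\varphi$ is nonincreasing, $|g|\le C\varphi^\alpha$ for all $s$, uniformly in $\tau$.

The functions $v$ and $F$ are continuous across $\{s=1\}$ and $\{y=0\}$. Moreover $v$ is locally Lipschitz, and $(\varphi^\alpha)'$ is integrable. So \eqref{res} holds weakly in the whole space, and $\psi$ has the regularity required in Lemma \ref{lem:comp}.

\emph{Admissibility.} Let $\tau\ge\tau_o$ with $\tau_o$ large, so that $b\varphi^\alpha-g/\tau\asymp\varphi^\alpha$. For $y>0$ and $s<1$ we have
\begin{align*}
|\nabla_zv|&=K^{\frac{\alpha+1}r}|\varphi'|,&\partial_yv&\asymp\tau^{-1}K^{\frac{\alpha+1}p}(\varphi+s|\varphi'|),\\
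|F'|&\asymp K^{\frac{\alpha+1}{r'}}|\varphi'|^{r-1},&F_N&=K^{\frac{\alpha+1}{p'}}h,
\end{align*}
and $F'$ has the direction of $\nabla_zv$. In particular $|F'|\le CE(\nabla v)^{1/r'}$. We distinguish three regions.
\begin{itemize}
\item If $s\le\frac14$, then $h=\tau^{1-p}$. Both $E(\nabla v)$ and $F\cdot\nabla v$ are comparable to $K^{\alpha+1}(|\varphi'|^r+\tau^{-p})$.
\item If $\frac14\le s\le\frac34$, then $h$ is bounded, $E(\nabla v)\asymp K^{\alpha+1}$, and $F\cdot\nabla v\ge K^{\alpha+1}(c-C/\tau)$.
\item If $\frac34\le s<1$, then $h=0$ and $\varphi\le C|\varphi'|\le C$. Since $p>r$, both $E(\nabla v)$ and $F\cdot\nabla v$ are comparable to $K^{\alpha+1}|\varphi'|^r$.
\end{itemize}
In each region $|F_N|\le CE(\nabla v)^{1/p'}$. Hence the pair $(\nabla v,F)$ is admissible if $\tau_o$ is large.

\emph{Conclusion.} Let $t_o=e^{\tau_o}$. By Lemma \ref{lem:field}, $\psi(x,t_o+t)$ is a solution for a monotone field $A$ satisfying \eqref{structure}. By \eqref{ident}, its mass on the hyperplane $\{x_N=y\}$ is
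\[
\int_{\R^n}v^\alpha\d z=CK^{\alpha+n\sigma}=C\big(y_+/\log(t_o+t)\big)^{N+\alpha-1}.
\]
Its total mass is infinite, so for any $M>0$ we can choose a compactly supported datum $0\le u_0\le\psi(t_o)$ of mass $M$. Let $u$ be given by Lemma \ref{lem:exist}. All directions are slow, so $u$ has compact support by Lemma \ref{lem:half}, and its mass is conserved. By Lemma \ref{lem:comp}, $u(t)\le\psi(t_o+t)$. Therefore
\[
M\le\int_{\{x_N<R_N(t)\}}\psi(t_o+t)^\alpha\d x=\frac{C\,R_N(t)^{N+\alpha}}{(\log(t_o+t))^{N+\alpha-1}},
\]
which is the desired lower bound.
\end{proof}

\end{document}
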